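\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{The trade-off between connectivity and out-degree\\ for linkages in split digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is \textbf{$k$-linked} if, for any $2k$ distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$, it has $k$ disjoint paths, the $i$th of which goes from $s_i$ to $t_i$. In this paper, we prove that for $1\le h\le k$, every $(2k+h)$-strong split digraph with minimum out-degree at least $12k^2/h+100k$ is $k$-linked. The case $h=1$ solves a problem of Chen, Bang-Jensen, Yan and Zhou. We also show that for $h\le k/9$ the order $k^2/h$ is best possible, even for tournaments, and that every $35k$-strong split digraph is $k$-linked. These results extend work on tournaments [Pokrovskiy, J. Combin. Theory Ser. B, 2015; Gir\~ao, Popielarz and Snyder, Combinatorica, 2021] and on semicomplete digraphs [Zhou and Yan, 2025].
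\end{abstract}

\section{Introduction}

Most definitions are postponed to Section~\ref{sec:pre}, so that we can come to the problem at once. Anything left undefined is as in \cite{BG}.

A digraph is \textbf{$k$-linked} if, for any $2k$ distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$, it has $k$ disjoint paths, the $i$th of which goes from $s_i$ to $t_i$. Such paths form a \textbf{linkage}. Every sufficiently connected undirected graph is $k$-linked. Digraphs behave differently: Thomassen \cite{Th91} constructed digraphs of arbitrarily high strong connectivity that are not $2$-linked. One therefore asks in which classes of digraphs connectivity forces linkages, and how much of it is needed.

For tournaments, the first bound is due to Thomassen \cite{Th84}, and the first linear bound to Pokrovskiy \cite{Pok}.

\begin{theorem}\cite{Pok}\label{thm:pok}
Every $452k$-strong tournament is $k$-linked.
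\end{theorem}

Pokrovskiy conjectured that connectivity $2k$ is enough when all in- and out-degrees are large. Zhou and Yan \cite{ZYcounter} disproved this, so the connectivity in the following theorem of Gir\~ao, Popielarz and Snyder is optimal.

\begin{theorem}\cite{GPS}
There is a constant $C$ such that every $(2k+1)$-strong tournament with minimum out-degree at least $Ck^{31}$ is $k$-linked.
\end{theorem}

It was conjectured in \cite{GPS} that out-degree $O(k)$ suffices. Zhou, Bang-Jensen and Yan \cite{ZBY} showed that it does for $3k$-strong semicomplete digraphs. At connectivity $2k+1$, Zhou and Yan \cite{ZY} showed that quadratic out-degree is necessary, and proved that it is also sufficient.

\begin{theorem}\cite{ZY}\label{thm:zy}
Every $(2k+1)$-strong semicomplete digraph with minimum out-degree at least $7k^2+36k$ is $k$-linked.
\end{theorem}

Recently, Chen, Bang-Jensen, Yan and Zhou \cite{CBYZ} turned to split digraphs, which arise from semicomplete digraphs by attaching an independent set in an arbitrary way. Answering a question of Bang-Jensen and Wang \cite{BW}, they treated the case of two paths.

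\begin{theorem}\cite{CBYZ}\label{thm:six}
Every $6$-strong split digraph is $2$-linked.
\end{theorem}

For general $k$, they asked for an analogue of Theorem~\ref{thm:zy}.

\begin{problem}\label{prob}
Is there a constant $c$ such that every $(2k+1)$-strong split digraph with minimum out-degree at least $ck^2$ is $k$-linked?
\end{problem}

In this paper, we solve this problem and determine how the required out-degree falls as the connectivity rises above $2k+1$. Here are our two main results.

\begin{theorem}\label{thm:main}
Let $1\le h\le k$ be integers. Every $(2k+h)$-strong split digraph with minimum out-degree at least $12k^2/h+100k$ is $k$-linked.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $h$ and $k$ be integers with $1\le h\le k/9$. There is a $(2k+h)$-strong tournament with minimum out-degree at least $k^2/(4h)$ that is not $k$-linked.
\end{theorem}

Taking $h=1$ in Theorem~\ref{thm:main} gives a positive answer to Problem~\ref{prob}. For $1\le h\le k/9$, the two theorems show that the out-degree threshold is $\Theta(k^2/h)$ for tournaments, semicomplete digraphs and split digraphs alike. As far as we know, this dependence on $h$ is new in all three classes. Theorem~\ref{thm:pok} is extended to split digraphs in Corollary~\ref{cor:linear}.

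Our method comes from the study of strong arc decompositions. Building on \cite{BW}, Ai, He, Li, Qin and Wang \cite{AHLQW} choose a \emph{critical} pair of paths between two extreme parts of the semicomplete side of a split digraph. They split these paths off at the independent vertices, work in the resulting semicomplete multi-digraph, and lift the outcome to a \emph{pending} structure that can be completed by local steps. We apply this scheme to $k+h$ vertex-disjoint paths and borrow their two terms. Two further ideas are taken from work on linkages. The use of a spare path to free out-neighbors of the sources is from \cite{GPS,ZY}. The set of nearly in-dominating vertices, and the division of the other vertices by their number of out-neighbors in that set, follow \cite{ZBY}. Our main new step is to assign intervals to the vertices of the split-off paths, so that vertices with disjoint intervals cannot block two of these paths at the same cut.

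\section{Preliminaries}\label{sec:pre}

Digraphs are finite and have no loops or parallel arcs, but $2$-cycles are allowed. A \emph{multi-digraph} may have parallel arcs. Paths and cycles are directed, and \emph{disjoint} means vertex-disjoint. We write $[k]=\{1,\dots,k\}$, and $\delta^+(D)$ for the minimum out-degree of $D$. A vertex $u$ \emph{dominates} $v$ if $uv$ is an arc, and $X\to Y$ means that every vertex of $X$ dominates every vertex of $Y$. For disjoint sets $X$ and $Y$, an \emph{$(X,Y)$-path} goes from $X$ to $Y$ and has no inner vertex in $X\cup Y$. A digraph is \emph{$r$-strong} if it has more than $r$ vertices and remains strongly connected whenever fewer than $r$ vertices are deleted.

A (multi-)digraph is \emph{semicomplete} if every two vertices are adjacent, and a \emph{tournament} is a semicomplete digraph without $2$-cycles. In a \emph{split digraph} $D=(V_1,V_2;A)$, the vertex set is partitioned into an independent set $V_1$, possibly empty, and a set $V_2$ for which $D[V_2]$ is semicomplete.

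\subsection{Tools from earlier work}

\begin{theorem}[Menger, see \cite{BG}]\label{thm:menger}
Let $X$ and $Y$ be disjoint vertex sets of a digraph. Either there are $r$ disjoint $(X,Y)$-paths, or some set of fewer than $r$ vertices meets every $(X,Y)$-path. In particular, the paths exist if the digraph is $r$-strong and $|X|,|Y|\ge r$.
\end{theorem}

A tournament on $2r$ vertices has average in-degree greater than $r-1$, which gives the following.

\begin{observation}\label{obs:degree}
For every integer $r\ge1$, a tournament has fewer than $2r$ vertices of in-degree less than $r$, and fewer than $2r$ vertices of out-degree less than $r$.
\end{observation}

The next lemma underlies the nearly in-dominating sets of \cite{ZBY}. We include its short proof.

\begin{lemma}\label{lem:dom}
Let $u$ be a vertex of a tournament $H$ and let $r\ge1$ be an integer. Fewer than $2r$ vertices $p\in N^+(u)$ satisfy both $d^+(p)\ge d^+(u)$ and $|N^+(p)\cap N^-(u)|<r$.
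\end{lemma}

\begin{proof}
Let such a vertex $p$ have in-degree $j$ in $H[N^+(u)]$. It has $d^+(u)-1-j$ out-neighbors in $N^+(u)$, and hence at least $j+1$ in $N^-(u)$. So $j<r$, and Observation~\ref{obs:degree} applies to $H[N^+(u)]$.
\end{proof}

We use splitting-off as in \cite{AHLQW,BW}.

\begin{definition}
Let $Q$ be a family of disjoint paths in a split digraph $D=(V_1,V_2;A)$, all with both ends in $V_2$. Each $x\in V(Q)\cap V_1$ has its predecessor $u$ and its successor $v$ in $V_2$. To \emph{split off} $Q$ is to replace each such subpath $uxv$ by a new arc $uv$, called a \emph{splitting arc}. The resulting family of paths is denoted by $\bar Q$. It lies in the semicomplete multi-digraph $D_Q$ obtained by adding the splitting arcs to $D[V_2]$. To \emph{lift} a splitting arc is to replace it by the subpath it came from.
\end{definition}

Different splitting arcs come from different vertices of $V_1$. Hence lifting turns disjoint paths of $D_Q$ into disjoint paths of $D$.

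\subsection{Finding a linkage}\label{sec:finding}

In this subsection and in Section~\ref{sec:proof}, we fix a split digraph $D=(V_1,V_2;A)$ with $\delta^+(D)\ge35k$ and $2k$ distinct vertices forming the sets $S=\{s_1,\dots,s_k\}$ and $T=\{t_1,\dots,t_k\}$. The vertices of $S$ are the \emph{sources}. A linkage never uses an arc with head in $S$ or tail in $T$. So we may add all such arcs, and assume that $S\cup T\subseteq V_2$.

Let $K=V_2\setminus(S\cup T)$. As $V_1$ is independent, $|V_2|\ge\delta^+(D)$, and so $|K|\ge33k$. Fix a spanning tournament $H$ of $D[K]$, and list $K$ in non-decreasing order of out-degree in $H$. Let $U$ consist of the first $4k$ vertices of the list. A vertex of $K\setminus U$ is \emph{rich} if it has at least $2k$ out-neighbors in $U$ in the digraph $D$, and \emph{poor} otherwise. A poor vertex has more than $2k$ in-neighbors in $U$.

\begin{definition}
Let $D'$ be an induced subdigraph of $D-S$ containing $U\cup X$, where $X\subseteq V_2\setminus U$ and $|X|\le2k$. A \emph{$(U,X)$-system} in $D'$ is a family $Q$ of $|X|$ disjoint $(U,X)$-paths of $D'$. It is \emph{critical} if $|V(Q)\cap V_2|$ is as small as possible. We denote by $Q[r]$ the set of vertices of $Q$ that are preceded on their path by at most $r$ vertices of $V_2$.
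\end{definition}

Each path of $Q$ contributes to $Q[2]\setminus U$ at most two vertices of $V_1$ and at most two vertices of $V_2$.

\begin{lemma}\label{lem:critical}
Let $Q$ be a critical $(U,X)$-system in $D'$.
\begin{enumerate}
\item[(i)] Let $P$ be a path of $D'$ that starts in $U\setminus V(Q)$ and meets $Q$ exactly in its last vertex $y$. If $P-y$ has at most $r$ vertices in $V_2$, then $y\in Q[r]$.
\item[(ii)] Every poor vertex of $Q$ lies in $Q[1]$.
\item[(iii)] If $p\in V(D')\setminus V(Q)$ is poor, then every out-neighbor of $p$ on $Q$ lies in $Q[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, replace the part of $Q$ leading to $y$ by $P$, and shorten the new path to a $(U,X)$-path if necessary. This gives a system with fewer vertices in $V_2$, a contradiction. Since $|U\cap V(Q)|\le2k$, every poor vertex has an in-neighbor in $U\setminus V(Q)$. So (ii) and (iii) follow from (i).
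\end{proof}

\begin{definition}
A \emph{connector} of a source $s$ is a path $sp$ or $sxp$ in which $x\in V_1$ and $p$ is rich. Let $\mathcal C$ be a family of disjoint connectors and let $M=V(\mathcal C)\setminus S$. A source is \emph{served} if it has a connector in $\mathcal C$. The family $\mathcal C$ is \emph{pending} if $D-S-M$ has a $(U,T)$-system. A \emph{blocker} for $\mathcal C$ is a set $F$ with $M\subseteq F\subseteq V(D)\setminus S$ that meets every connector of every unserved source.
\end{definition}

\begin{lemma}\label{lem:pending}
If some pending family has a blocker $F$ with $\delta^+(D)\ge|F|+|F\cap V_2|+32k$, then $D$ has a linkage for $(s_1,t_1),\dots,(s_k,t_k)$.
\end{lemma}

\begin{proof}
Let $M$ be as above, and let $Q$ be a critical $(U,T)$-system in $D'=D-S-M$. Write $Q_i$ for its path ending at $t_i$, and $q_i$ for the first vertex of $Q_i$. Every rich vertex has at least $k$ out-neighbors in $U\setminus V(Q)$. So we can extend the connector of each served source $s_i$ by one arc to a vertex $z_i\in U\setminus V(Q)$, with all these vertices distinct. If $s_i$ is unserved, put $z_i=s_i$.

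For $i=1,\dots,k$ in turn, we construct a path $P_i$ from $z_i$ to $q_i$. It will have at most one inner vertex in $V_1$ and at most two in $V_2$. Its inner vertices will lie in $V(D')\setminus(U\cup V(Q))$ and avoid the set $I$ of inner vertices of $P_1,\dots,P_{i-1}$. The extended connectors, the paths $P_i$ and the paths $Q_i$ then combine into the required linkage.

Let $B$ be the set of vertices $p\in N_H^+(q_i)\setminus U$ with $|N_H^+(p)\cap N_H^-(q_i)|<9k$. By Lemma~\ref{lem:dom} and the choice of $U$, we have $|B|<18k$. Let $F'$ be the set of vertices of $V(Q)\cap V_1$ whose successor on $Q$ lies in $F\cup T$, and put
\[
E=S\cup T\cup U\cup Q[2]\cup I\cup B\cup F\cup F'.
\]
Then
\[
|E|<6k+4k+3k+18k+|F|+(|F\cap V_2|+k)\le\delta^+(D),
\]
so every vertex has an out-neighbor outside $E$. As $V_1$ is independent, there is a path $z_ip$ or $z_ixp$ with $x\in V_1\setminus E$ and $p\in V_2\setminus E$. Note that $p\in K\setminus(U\cup B)$.

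If $p$ dominates $q_i$, complete $P_i$ by the arc $pq_i$. Otherwise there are at least $9k$ vertices $w\in K$ for which $pwq_i$ is a path. Fewer than $4k+k+2k+2k=9k$ vertices of $K$ lie in $U\cup M\cup Q[2]\cup I$. Choose $w$ outside this set and complete $P_i$ by $pwq_i$. In both cases the inner vertices of $P_i$ lie in $D'$ and avoid $U\cup Q[2]\cup I$. It remains to show that they avoid $Q$.

\textbf{Case 1:} $s_i$ is served. Then $z_i\in U\setminus V(Q)$. By Lemma~\ref{lem:critical}(i), the first inner vertex of $P_i$ on $Q$ would lie in $Q[2]$. So there is none.

\textbf{Case 2:} $s_i$ is unserved. The part of $P_i$ from $s_i$ to $p$ misses $F$, so it is not a connector, and $p$ is poor. By Lemma~\ref{lem:critical}(ii) and (iii), neither $p$ nor $w$ lies on $Q$. Suppose that $x$ exists and lies on $Q$, and let $p'$ be its successor there. Since $x\notin F'\cup Q[2]$, we have $p'\notin F\cup T\cup Q[2]$. In particular $p'\in K\setminus U$, and $p'$ is rich by Lemma~\ref{lem:critical}(ii). Then $s_ixp'$ is a connector missing $F$, a contradiction.
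\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:finding}, and assume that $D$ is $(2k+h)$-strong and that $\delta^+(D)\ge12k^2/h+100k$. Let $W$ consist of the last $h$ vertices in the list of $K$, and let $Y$ consist of the last $11k$. Then $W\subseteq Y$ and $Y\cap U=\emptyset$. Since $D-S$ is $(k+h)$-strong, it has a critical $(U,T\cup W)$-system $Q$ by Theorem~\ref{thm:menger}.

We want a pending family with a small blocker. Its connectors may have to run into the paths of $Q$. We will choose them so that at most $h$ of these $k+h$ paths are lost at any one cut.

\subsection{Ordering the split-off paths}

The following lemma is a form of the usual optimality condition for minimum cost flows.

\begin{lemma}\label{lem:time}
There is an integer-valued function $\tau$ on the arcs of $\bar Q$ such that
\begin{enumerate}
\item[(i)] $\tau$ increases strictly along every path of $\bar Q$;
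\item[(ii)] if $uv\in A$, and $e$ and $f$ are arcs of $\bar Q$ such that $e$ leaves $u$ and $f$ enters $v$, then $\tau(f)\le\tau(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a multi-digraph $\Gamma$ whose vertices are the arcs of $\bar Q$. Let $e$ and $f$ be distinct arcs of $\bar Q$, where $e$ leaves $u$ and $f$ enters $v$. If $u=v$, add a \emph{red} arc from $e$ to $f$, labelled by the vertex $u$. If $uv\in A$, add a \emph{blue} arc from $e$ to $f$, labelled by the arc $uv$.

Suppose that a cycle $\Omega$ of $\Gamma$ contains a red arc. Delete from $\bar Q$ the arcs that are vertices of $\Omega$ and the vertices that label red arcs of $\Omega$. Then add the labels of the blue arcs of $\Omega$.

Consider a vertex $u$ of $\bar Q$. If the arc $e$ of $\bar Q$ leaving $u$ lies on $\Omega$, then $\Omega$ leaves $e$ either by the red arc labelled $u$, or by a blue arc whose label has tail $u$. If the arc $f$ entering $u$ lies on $\Omega$, then $\Omega$ enters $f$ either by the same red arc, or by a blue arc whose label has head $u$. Thus a deleted vertex loses both its arcs and is incident with no added arc, while every other vertex keeps its in-degree and its out-degree.

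The result is therefore a subdigraph of $D_Q$ consisting of $k+h$ disjoint $(U,T\cup W)$-paths and possibly some cycles. Lifting these paths gives a $(U,T\cup W)$-system in $D-S$ with fewer vertices in $V_2$ than $Q$. This contradicts the choice of $Q$.

So every red arc joins different strong components of $\Gamma$. Number the components so that each arc between two of them goes from the larger number to the smaller one. Let $\tau(e)$ be the number of the component containing $e$. The red arcs give (i) and the blue arcs give (ii), which is trivial when $e=f$.
\end{proof}

A vertex $a$ of $\bar Q$ is \emph{deep} if it is neither among the first two nor among the last two vertices of its path in $\bar Q$. Every deep vertex is rich by Lemma~\ref{lem:critical}(ii). For a deep vertex $a$, let $a^-$ and $a^+$ be its predecessor and successor in $\bar Q$. Both belong to $K$. If $f$ is the arc of $\bar Q$ entering $a^-$ and $e$ is the arc of $\bar Q$ leaving $a^+$, put
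\[
J(a)=[\tau(f),\tau(e)]\qquad\text{and}\qquad\rho(a)=\tau(e).
\]

\begin{lemma}\label{lem:intervals}
The intervals $J(a)$ have the following properties.
\begin{enumerate}
\item[(i)] Every integer lies in $J(a)$ for at most $4(k+h)$ deep vertices $a$.
\item[(ii)] If $\max J(b)<\min J(a)$, then $a^-b^+\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a path of $\bar Q$ with arcs $e_1,e_2,\dots$, the intervals have the form $[\tau(e_j),\tau(e_{j+3})]$. By Lemma~\ref{lem:time}(i), at most four of them contain a given integer. This proves (i).

In (ii), the arc leaving $b^+$ has a smaller value of $\tau$ than the arc entering $a^-$. Lemma~\ref{lem:time}(i) gives $b^+\ne a^-$, and Lemma~\ref{lem:time}(ii) gives $b^+a^-\notin A$. As $D[V_2]$ is semicomplete, $a^-b^+\in A$.
\end{proof}

\subsection{Choosing the connectors}

We build a family $\mathcal C$ of connectors together with a set $F_2\subseteq K$ of forbidden ends. Initially $\mathcal C$ is empty, and $F_2$ consists of the vertices of $V(\bar Q)\setminus(U\cup T)$ that are not deep or whose successor in $\bar Q$ lies in $Y$. Each of these is the second vertex of a path of $\bar Q$, a vertex of $W$, or the predecessor in $\bar Q$ of a vertex of $T\cup Y$. So initially
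\[
|F_2|\le(k+h)+h+12k\le15k.
\]

Call a connector \emph{available} if
\begin{itemize}
\item it is disjoint from all members of $\mathcal C$;
\item its last vertex is not in $F_2$; and
\item in case it has the form $sxp$ with $x\in V(Q)$, the arc $xp$ belongs to $Q$.
\end{itemize}
An available connector that meets $Q$ ends at a deep vertex $a$ with $a^+\notin Y$. We call $a$ its \emph{foot}. As long as there is an available connector, we perform one of the following steps.

\begin{enumerate}
\item[\textbf{(A1)}] When some available connector misses $Q$:

Add it to $\mathcal C$, and add its last vertex to $F_2$.

\item[\textbf{(A2)}] When every available connector meets $Q$:

Choose one whose foot $a$ minimizes $\rho(a)$. Add it to $\mathcal C$, and add $a^-,a,a^+$ to $F_2$. If the number of times that (A2) has been performed, including this one, is divisible by $h$, then also add to $F_2$ every deep vertex $b$ with $\rho(a)\in J(b)$.
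\end{enumerate}

Each step serves a new source, so there are at most $k$ steps. From now on, $\mathcal C$ and $F_2$ have their final values, $M=V(\mathcal C)\setminus S$, and a \emph{foot} means the foot of a member of $\mathcal C$. By Lemma~\ref{lem:intervals}(i),
\begin{equation}\label{eq:F2}
|F_2|\le15k+3k+4(k+h)\frac kh=\frac{4k^2}{h}+22k.
\end{equation}
The construction also gives the following.

\begin{observation}\label{obs:feet}
The set $M$ is disjoint from $U\cup T\cup W$. Every vertex of $M\cap V(Q)$ is either a foot or a vertex of $V_1$ whose successor on $Q$ is a foot. No two feet are consecutive in $\bar Q$.
\end{observation}

\begin{claim}\label{clm:spread}
Among any $h+1$ feet there are two, $a$ and $b$, with $\max J(b)<\min J(a)$.
\end{claim}

\begin{proof}
Let $a_1,a_2,\dots$ be the feet in the order in which they were chosen. The set of available connectors only shrinks, so $\rho(a_1)\le\rho(a_2)\le\cdots$. Let $i$ and $j$ be the smallest and the largest index among the given feet. As $j-i\ge h$, there is a multiple $m$ of $h$ with $i\le m<j$. By (A2), $\rho(a_m)\notin J(a_j)$. Since $\rho(a_m)\le\rho(a_j)=\max J(a_j)$, it follows that
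\[
\max J(a_i)\le\rho(a_m)<\min J(a_j).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{lem:ispending}
The family $\mathcal C$ is pending.
\end{lemma}

\begin{proof}
Let $D'=D-S-M$, and suppose that $D'$ has no $(U,T)$-system. By Theorem~\ref{thm:menger}, some set $C\subseteq V(D')$ with $|C|\le k-1$ meets every $(U,T)$-path of $D'$. Let $L$ be the set of vertices reachable from $U\setminus C$ in $D'-C$, and let $R=V(D')\setminus(C\cup L)$. Then $U\subseteq L\cup C$ and $T\subseteq R\cup C$, and $D$ has no arc from $L$ to $R$.

\begin{claim}\label{clm:cross}
If a path of $Q$ misses $C$ and ends in $R$, then it contains a foot $a$ with $a^-\in L$ and $a^+\in R$.
\end{claim}

\begin{proof}
The path starts in $L$. Let $b$ be its first vertex in $R\cap V_2$, and let $a$ be the predecessor of $b$ in $\bar Q$. Then $a\in L\cup M$. If a vertex of $V_1$ lies between $a$ and $b$ on $Q$, then it is not in $M$, by Observation~\ref{obs:feet} and because $b$ is not a foot. So $a\in L$ would imply $b\in L$. Hence $a\in M$, that is, $a$ is a foot. Now $a^-$ is not a foot by Observation~\ref{obs:feet}, and $a^-\notin R$ by the choice of $b$. Thus $a^-\in L$.
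\end{proof}

\begin{claim}\label{clm:W}
$W\cap L=\emptyset$.
\end{claim}

\begin{proof}
One of the $k$ paths of $Q$ that end in $T$ misses $C$. By Claim~\ref{clm:cross}, there is a foot $a$ with $a^+\in R$. Recall that $a^+\in K\setminus Y$.

Suppose that $w\in W\cap L$. Put $\ell=|L\cap K|$ and $Z=(C\cup M)\cap K$. Then $|Z|<2k$, and $K$ is partitioned into $L\cap K$, $R\cap K$ and $Z$. In $H$, every vertex of $R\cap K$ dominates all of $L\cap K$. So $a^+$ belongs to
\[
Y'=\{v\in K: d_H^+(v)\ge\ell\}.
\]
We bound $|Y'|$. A vertex $v\in L\cap K$ with in-degree $j$ in $H[L\cap K]$ satisfies
\begin{equation}\label{eq:deg}
d_H^+(v)\le\ell-1-j+|Z|<\ell+2k-j.
\end{equation}
If $v\in Y'$, this gives $j<2k$. So $|Y'\cap L|<4k$ by Observation~\ref{obs:degree}.

Next let $v\in(R\cap K)\setminus W$. The choice of $W$ and \eqref{eq:deg} give $d_H^+(v)\le d_H^+(w)<\ell+2k$. So $v$ has out-degree less than $2k$ in $H[R\cap K]$, and there are fewer than $4k$ such vertices. Altogether
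\[
|Y'|<4k+4k+|Z|+|W|<11k.
\]
As $Y'$ is a final segment of the list of $K$, we get $a^+\in Y'\subseteq Y$, a contradiction.
\end{proof}

By Claim~\ref{clm:W} and Observation~\ref{obs:feet}, every path of $Q$ that misses $C$ ends in $R$. There are at least $(k+h)-(k-1)=h+1$ such paths, and Claim~\ref{clm:cross} gives a foot on each. By Claim~\ref{clm:spread}, two of these feet, $a$ and $b$, satisfy $\max J(b)<\min J(a)$. By Lemma~\ref{lem:intervals}(ii), $a^-b^+$ is an arc of $D$. It goes from $L$ to $R$, a contradiction.
\end{proof}

Let $F_1$ be the set of vertices of $V(Q)\cap V_1$ whose successor on $Q$ lies in $F_2\cup T$, and put
\[
F=F_1\cup F_2\cup(M\cap V_1).
\]

\begin{lemma}\label{lem:blocker}
The set $F$ is a blocker for $\mathcal C$.
\end{lemma}

\begin{proof}
By construction, $M\subseteq F\subseteq V(D)\setminus S$. Suppose that a connector of an unserved source $s$ misses $F$. It is not available, since the procedure has stopped. So it has the form $sxp$ with $x\in V(Q)$. Let $p'$ be the successor of $x$ on $Q$. Then $p'\notin U$, and $p'\notin F_2\cup T$ because $x\notin F_1$. Hence $p'$ is deep, and therefore rich. But then $sxp'$ is an available connector, a contradiction.
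\end{proof}

Finally, $F\cap V_2=F_2$ and $|F|\le2|F_2|+2k$. By \eqref{eq:F2},
\[
|F|+|F\cap V_2|+32k\le3|F_2|+34k\le\frac{12k^2}{h}+100k\le\delta^+(D).
\]
Lemmas~\ref{lem:pending}, \ref{lem:ispending} and \ref{lem:blocker} now give the required linkage. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Put $p=\lceil k/2\rceil$, $q=\lfloor k/2\rfloor$, $m=\lceil p/h\rceil-1$ and $N=mq+k-1$. Then $p\ge5$, $m\ge1$ and $mh<p$. Moreover,
\[
N\ge\frac{pq}{h}+p-1\ge\frac{k^2}{4h}\ge2k+h,
\]
where the last inequality uses $h\le k/9$.

Let $X$ and $Y$ be disjoint copies of the tournament on $\mathbb Z_{2N+1}$ in which $i$ dominates $i+1,\dots,i+N$. This tournament is $N$-strong. Choose sets $X_0\subseteq X$ and $Y_0\subseteq Y$ of size $N$. Take further disjoint tournaments $Z_1,\dots,Z_m$ of order $q$ and $B$ of order $p+h$, and put $Z=Z_1\cup\dots\cup Z_m$. Arrange these blocks in the order $X,Z_1,\dots,Z_m,B,Y$. Form a tournament $G$ by directing all arcs between blocks from the later block to the earlier one, except that
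\[
X_0\to Z_1\to Z_2\to\dots\to Z_m\to Y_0\qquad\text{and}\qquad X_0\to B\to Y_0.
\]

Now add new vertices forming the sets $S=\{s_1,\dots,s_k\}$ and $T=\{t_1,\dots,t_k\}$. Put $S_1=\{s_1,\dots,s_p\}$, $T_1=\{t_1,\dots,t_p\}$, $S_2=S\setminus S_1$ and $T_2=T\setminus T_1$. Extend $G$ to a tournament $D$ as follows.
\begin{itemize}
\item The out-neighborhood in $G$ of a vertex of $S_1$ is $Z$, and that of a vertex of $S_2$ is $X_0$.
\item The in-neighborhood in $G$ of a vertex of $T_1$ is $B$, and that of a vertex of $T_2$ is $Y_0$.
\item The vertex $s_i$ dominates $t_j$ if and only if $i\ne j$.
\item $T_2\to T_1$, and $D[T_1]$ is strong. The arcs inside $S$ and inside $T_2$ are arbitrary.
\end{itemize}

Every vertex outside $S_1$ has at least $N$ out-neighbors in $X\cup Y$, and every vertex of $S_1$ has $N$ out-neighbors in $Z\cup T$. So $\delta^+(D)\ge N\ge k^2/(4h)$. Also, every vertex outside $T_1$ has at least $N$ in-neighbors in $X\cup Y$.

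\begin{claim}
$D$ is $(2k+h)$-strong.
\end{claim}

\begin{proof}
Let $C$ be a set of fewer than $2k+h$ vertices. Both $X-C$ and $Y-C$ are strong, and $Y\to X$. There are $2k+h$ disjoint $(X,Y)$-paths: $p+h$ through $B$, $q$ through $Z_1,\dots,Z_m$, and $k$ of the form $xs_it_{i+1}y$ with $x\in X\setminus X_0$, $y\in Y\setminus Y_0$ and indices modulo $k$. Hence $(X\cup Y)\setminus C$ lies in one strong component $D_0$ of $D-C$.

By the degree counts above, every vertex outside $C\cup S_1$ reaches $D_0$ in $D-C$, and hence so does every vertex of $S_1\setminus C$. Likewise, every vertex outside $C\cup T_1$ is reachable from $D_0$. Finally, let $t_i\in T_1\setminus C$, and let $t_j$ be an in-neighbor of $t_i$ in $T_1$. Consider the path $s_it_jt_i$ and the $2k+h-1$ arcs from $B\cup T_2\cup(S\setminus\{s_i\})$ to $t_i$. These $2k+h$ paths start outside $T_1$ and share only $t_i$. One of them misses $C$, so $t_i$ is reachable from $D_0$ too.
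\end{proof}

\begin{claim}
$D$ has no linkage for $(s_1,t_1),\dots,(s_k,t_k)$.
\end{claim}

\begin{proof}
Suppose that $P_1,\dots,P_k$ is such a linkage. No $P_i$ is a single arc, and all inner vertices lie in $G$. For $i\le p$, the second vertex of $P_i$ is in $Z$ and its last inner vertex is in $B$. For $i>p$, the inner part of $P_i$ goes from $X$ to $Y$, so it meets $B$ or else meets every $Z_r$. Thus all $k$ paths meet $B\cup Z_r$, for every $r\in[m]$.

Since $mh<p$, some $Z_r$ contains the second vertices of at least $h+1$ of the paths $P_1,\dots,P_p$. Each of these paths has at least two vertices in $B\cup Z_r$. So $|B\cup Z_r|\ge k+h+1$, whereas $|B\cup Z_r|=p+h+q=k+h$.
\end{proof}

The two claims prove Theorem~\ref{thm:lower}.\qed

\section{Concluding remarks}

When the connectivity is at least $4k$, the connectors can be chosen without any care, and Lemma~\ref{lem:pending} alone gives a smaller bound on the out-degree.

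\begin{corollary}\label{cor:linear}
Every $4k$-strong split digraph with minimum out-degree at least $35k$ is $k$-linked. In particular, every $35k$-strong split digraph is $k$-linked.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be a maximal family of disjoint connectors and let $M=V(\mathcal C)\setminus S$. As $|S\cup M|\le3k$, the digraph $D-S-M$ is $k$-strong, so $\mathcal C$ is pending. By maximality, $M$ is a blocker. Since $|M|+|M\cap V_2|\le3k$, Lemma~\ref{lem:pending} applies.
\end{proof}

The conjecture of \cite{GPS} on linear out-degree is false at connectivity $2k+1$. Taking $h=\lceil\varepsilon k\rceil$ in Theorem~\ref{thm:main} shows that it holds in an approximate form.

\begin{corollary}
For $0<\varepsilon\le1$, every $\lceil(2+\varepsilon)k\rceil$-strong split digraph with minimum out-degree at least $(12/\varepsilon+100)k$ is $k$-linked.
\end{corollary}

By Theorem~\ref{thm:lower}, connectivity $2k+o(k)$ is not enough when the out-degree is $O(k)$.

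A critical system is a minimum cost flow with unit vertex capacities and cost one on the vertices of $V_2$. The remaining constructions in our proof are greedy choices or computations of strong components. So the linkages above can be found in polynomial time, with $k$ as part of the input.

We have determined the out-degree threshold only up to a constant factor. For $k=2$, Theorem~\ref{thm:main} lowers the connectivity in Theorem~\ref{thm:six} to $5$ when the minimum out-degree is at least $248$. We do not know whether a degree condition is needed there.

\end{document}
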